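# Short proofs of Dugas's mutation theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dugas gave a quiver and relations for the tilting mutation of a weakly symmetric algebra at a loopless vertex. We prove his theorem by showing that three of his five families of relations present an algebra of matrices, and that the other two generate its null-homotopic elements. The proof is elementary and applies to any bound quiver algebra over any field. We also deduce his theorem on mutation of maximal systems of orthogonal bricks from a single adjunction formula.

## 1. Introduction

The paper [D1] proves two general results.

* **The presentation theorem** [D1, Propositions 3.1 and 4.2]. Let $A$ be a weakly symmetric algebra and $T$ the Okuyama–Rickard tilting complex at a loopless vertex (see [Ai]). Then $\operatorname{End}(T)$ is presented by four families of arrows and five families of relations, (R1)–(R5).
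* **The brick theorem** [D1, Theorem 6.2]. Mutation at a brick without self-extensions preserves maximal systems of orthogonal bricks.

We prove both in full, as Theorems A and B, without using any result of the papers cited. We do not revisit the application in [D1, §5] to Asashiba's lifting question, for which see [LL].

### Previous proofs

Dugas proves the presentation theorem in the homotopy category. He treats generation and relations separately, each in four cases according to whether the source and the target are the mutated vertex. The hardest case, that of relations from the mutated vertex to itself, requires reductions to minimal relations. His proof that (R5) holds uses weak symmetry of the mutated algebra.

Oppermann [Op, Theorem 1.1] gives a more general mutation rule for dg quiver algebras. To apply it to an ordinary algebra, one first chooses a dg resolution. Fosse [F, Theorem 3.1] gives a rule close to Dugas's for algebras that need not be self-injective, assuming that the mutated complex is tilting. He adjoins the new vertex to the quiver and then removes the old one.

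For the brick theorem, Dugas proves orthogonality and maximality by separate diagram chases. Mutation of simple-minded systems at more general subsets was developed in [D2] and [CP], using torsion pairs and Serre duality.

### What is new

For Theorem A, we insert an intermediate algebra. Write $T=(eA\xrightarrow{d}V)$. We show that (R1), (R2) and (R5) present exactly
$$k\cdot 1\ \oplus\ \{x\in \operatorname{End}_A(V): xd=0\}.$$
The condition $xd=0$ is imposed on each row of $x$ separately. Hence maps into the mutated vertex, including those in the hardest case above, need no separate analysis. The null-homotopic elements are the products $dh$ with $hd=0$, and these give (R3) and (R4).

Computing before passing to homotopy classes is also the strategy of [Op], but here no dg algebra or resolution is needed. The proof also shows that weak symmetry, the tilting property and algebraic closure of the field are unnecessary.

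For Theorem B, we observe that Dugas's orthogonality computation works with an arbitrary object $W$ satisfying $\operatorname{Hom}(S,W)=0$ in the second variable, where $S$ is the brick at which we mutate. It then proves maximality as well, and the second diagram chase disappears.

## 2. Statement of the presentation theorem

Let $k$ be a field and $\Delta$ a finite quiver. Let $J\subset k\Delta$ be the arrow ideal, let $I$ be an ideal with $J^m\subseteq I\subseteq J^2$ for some $m$, and put $A=k\Delta/I$. Paths are composed from right to left and modules are right modules. Thus $\operatorname{Hom}_A(e_iA,e_jA)=e_jAe_i$, acting by left multiplication. We write $t(\cdot)$ for the target of a path.

Fix a vertex $1$ without loops, and put $e=e_1$ and $f=1-e$. **Throughout, $\alpha$ ranges over the arrows starting at $1$, and $\beta$ over the arrows ending at $1$.** Set
$$L=\bigoplus_\alpha e_{t(\alpha)}A,\qquad V=L\oplus fA,\qquad T=(eA\xrightarrow{\ d\ }V),$$
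where $d$ is the column $(\alpha)_\alpha$, with image in $L$, and $T$ lies in degrees $0$ and $1$. Let $B$ be the endomorphism algebra of $T$ in the homotopy category. For weakly symmetric $A$, this is the algebra $\mu_1^+(A)$ of [D1].

Every $q\in Je$ can be written uniquely as
$$q=\sum_\alpha (q/\alpha)\,\alpha,\qquad q/\alpha\in k\Delta\, e_{t(\alpha)}.$$

Choose a set $\mathcal R\subset fIe$ representing a basis of $fIe/f(JfI+IJ)e$, such that each $r\in\mathcal R$ has a single target $t(r)$. Then
$$fIe=\operatorname{span}\mathcal R+fJf\cdot fIe+fIJe.$$
Substitute this equation into itself repeatedly. Since $J^mI\subseteq IJ$, every $q\in fIe$ has an expression
$$q\equiv\sum_{r\in\mathcal R}p_r\,r\pmod{IJ},\qquad p_r\in f(k\Delta)f. \tag{1}$$

Choose also a set $\mathcal P\subset eIe$ spanning $eIe/e(JI+IJ)e$, for example the set of all minimal relations from $1$ to $1$.

**The quiver.** The quiver $\Delta'$ has the same vertices as $\Delta$, and the following arrows:

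* (A1) $\alpha^*:t(\alpha)\to1$ for each $\alpha$;
* (A2) $r^*:1\to t(r)$ for each $r\in\mathcal R$;
* (A3) $\delta':i\to j$ for each arrow $\delta:i\to j$ of $\Delta$ with $i,j\ne1$;
* (A4) $(\alpha\beta)':i\to j$ for each path $\alpha\beta:i\to j$ not in $I$.

Put $F=k\Delta'$, and use the names $e_i,e,f$ for its idempotents too. Set $(\alpha\beta)'=0$ if $\alpha\beta\in I$. A path of $\Delta$ with both ends different from $1$ factors uniquely into pieces of the forms $\delta$ and $\alpha\beta$. So priming extends to an algebra homomorphism
$$f(k\Delta)f\to fFf,\qquad p\mapsto p'.$$

For $q\in fIe$, choose an expression (1) and put $q^*=\sum_r p_r'r^*$. For $q\in\mathcal R$ choose the obvious expression, so that $q^*$ is the arrow (A2). This makes precise the notation $(\alpha\rho)^*$ of [D1] when $\alpha\rho$ is not in the chosen basis. The theorem holds for all choices.

**The relations.** Let $I'\subset F$ be the ideal generated by the following elements:

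* (R1) $p'$, for $p\in fIf$;
* (R2) $r^*\alpha^*-(r/\alpha)'$, for all $r\in\mathcal R$ and all $\alpha$;
* (R3) $\sum_\alpha\alpha^*(\alpha\beta)'$, for each $\beta$;
* (R4) $\sum_\alpha\alpha^*(\alpha\rho)^*$, for each $\rho\in\mathcal P$;
* (R5) all $y\in fFe$ such that $y\alpha^*\in I_0$ for every $\alpha$, where $I_0$ is the ideal generated by (R1) and (R2).

**Theorem A.** *There is an isomorphism $F/I'\cong B$, induced by the homomorphism $\Phi$ defined below.*

## 3. Proof of Theorem A

### The homomorphism

Maps defined on a summand of $V$ are extended by zero. We write $f$ and $e_i$ ($i\neq 1$) also for the projections of $V$ onto $fA$ and onto $e_iA\subseteq fA$. Let $\iota_\alpha\in\operatorname{End}_A(V)$ carry the summand $e_{t(\alpha)}A$ of $fA$ identically onto the $\alpha$-th summand of $L$. Thus $d=\sum_\alpha\iota_\alpha\alpha$.

For any vertex $i$ and any $q\in e_iJe$, let $\partial q:L\to e_iA$ be the row $(q/\alpha)_\alpha$. The operation $\partial$ commutes with left multiplication by paths and has kernel $IJe$. Moreover, $(\partial q)d$ is the class of $q$ in $A$. Every map $L\to e_iA$ has the form $\partial q$, as one sees by lifting its entries to $k\Delta$. Hence
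$$\{h:L\to e_iA\mid hd=0\}=\partial(e_iIe). \tag{2}$$

Let $E$ be the algebra of chain maps $T\to T$. Its elements are the pairs $(u,x)\in eAe\times\operatorname{End}_A(V)$ with $xd=du$. Put
$$N=\{x\in\operatorname{End}_A(V): xd=0\},$$
and regard $N$ as an ideal of $E$ via $x\mapsto(0,x)$. Define an algebra homomorphism $\Phi:F\to k1\oplus N\subseteq E$ by
$$e_i\mapsto e_i\ \ (i\ne1),\qquad e\mapsto 1-f,$$
$$\alpha^*\mapsto\iota_\alpha,\qquad r^*\mapsto\partial r,\qquad \delta'\mapsto\delta,\qquad(\alpha\beta)'\mapsto\alpha\beta,$$
where the last two maps act on the summand $fA$. These are the chain maps used in [D1]. By construction,
$$\Phi(p')=p\quad(p\in f(k\Delta)f),\qquad \Phi(q^*)=\partial q\quad(q\in fIe).$$

### Step 1: the matrix algebra

*Let $C$ be the quotient of $F$ by the relations (R1), (R2) and (R5). Then $\Phi$ induces an isomorphism $C\cong k1\oplus N$.*

The map $\Phi$ kills (R1), and it kills (R2) because $(\partial r)\iota_\alpha=r/\alpha$. A path of $\Delta'$ can pass through $1$ only along a subpath $r^*\alpha^*$. So by (R2), every element of $fFf$ is congruent modulo $I_0$ to some $p'$. Since $\Phi(p')=0$ exactly when $p\in I$, we obtain
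$$fFf\cap\ker\Phi=fI_0f. \tag{3}$$

For $y\in fFe$, the map $\Phi(y):L\to fA$ vanishes exactly when all its components $\Phi(y)\iota_\alpha=\Phi(y\alpha^*)$ vanish. By (3), this says precisely that $y$ is one of the relations (R5).

So $\Phi$ is defined on $C$ and is injective on $fC=fCf\oplus fCe$. The image of $fC$ is $fAf\oplus\partial(fIe)$, which equals $fN$ by (2). Thus $\Phi$ gives bijections
$$fC\to fN\qquad\text{and}\qquad e_iC\to e_iN\quad(i\ne1). \tag{4}$$

The only arrows of $\Delta'$ ending at $1$ are the $\alpha^*$. Hence every element of $C$ can be written as
$$\lambda1+y_0+\sum_\alpha\alpha^*y_\alpha,\qquad \lambda\in k,\quad y_0\in fC,\quad y_\alpha\in e_{t(\alpha)}C.$$
On the other side, a map into $V$ kills $d$ exactly when each of its components does. Hence every element of $k1\oplus N$ can be written *uniquely* as
$$\lambda1+x_0+\sum_\alpha\iota_\alpha x_\alpha,\qquad \lambda\in k,\quad x_0\in fN,\quad x_\alpha\in e_{t(\alpha)}N.$$
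The map $\Phi$ takes the first expression to the second term by term. By (4), it is bijective.

### Step 2: the homotopies

*The natural map $k1\oplus N\to B$ is surjective, and its kernel is generated by the images of (R3) and (R4).*

The null-homotopic chain maps are the pairs $(hd,dh)$ with $h:V\to eA$. The elements $hd$ are exactly the classes of elements of $eJe$, so they form a complement to $ke$ in $eAe$. Therefore every chain map is homotopic to one in $k1\oplus N$, and the null-homotopic elements of $k1\oplus N$ form the ideal
$$H=\{dh\mid h:V\to eA,\ hd=0\}.$$

The maps $h=\beta$ (defined on $fA$) and $h=\partial\rho$ (defined on $L$, for $\rho\in\mathcal P$) satisfy $hd=0$. They give the elements
$$d\beta=\sum_\alpha\iota_\alpha\,\alpha\beta,\qquad d\,\partial\rho=\sum_\alpha\iota_\alpha\,\partial(\alpha\rho) \tag{5}$$
of $H$. These are the images of (R3) and (R4).

Now let $h:V\to eA$ be any map with $hd=0$. Its restriction to $fA$ lies in $eAf=\sum_\beta\beta\, fAf$. By (2), its restriction to $L$ is $\partial q$ for some
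$$q\in eIe=\operatorname{span}\mathcal P+\sum_\beta\beta\, fIe+eIJe.$$
Consequently
$$h=\sum_\rho c_\rho\,\partial\rho+\sum_\beta\beta x_\beta,\qquad c_\rho\in k,\quad x_\beta\in fN,$$
with finitely many $c_\rho$ nonzero. Composing with $d$ shows that the elements (5) generate $H$, even as a right ideal.

Steps 1 and 2 give $F/I'\cong(k1\oplus N)/H\cong B$. $\qquad\blacksquare$

### Two remarks on (R5)

1. In [D1], the condition in (R5) is that every $y\alpha^*$ is already in $I'$. This gives the same relations. Indeed, if $y\alpha^*\in I'$, then $\Phi(y\alpha^*)$ lies in $H$, so its image is contained in $L$. Its image is also contained in $fA$. Hence it is zero, and $y\alpha^*\in I_0$ by (3).

2. Modulo $I_0$, every element of $fFe$ has the form $\sum_r p_r'r^*$, and $\Phi$ sends this to $\partial(\sum_r p_rr)$. So (R5) can be replaced by the explicit rule
$$\sum_r p_r'r^*=0\quad\text{whenever}\quad\sum_r p_rr\in IJ.$$
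Compare Step 7 of the procedure in [F].

### An example

Let $\Delta$ have arrows $\alpha:1\to2$ and $\beta:2\to1$ and a loop $\delta$ at $2$, and let $I=(\beta\alpha,\ \alpha\beta-\delta^2)$. Then $fAf=k[\delta]/(\delta^4)$, and we can take $\mathcal R=\{\alpha\beta\alpha\}$ and $\mathcal P=\{\beta\alpha\}$.

Put $a=\alpha^*$, $b=(\alpha\beta\alpha)^*$ and $c=\delta'$, and eliminate the arrow $(\alpha\beta)'=c^2$. The algebra $C$ has the relations
$$c^4=0,\qquad ba=c^2,\qquad c^2b=0.$$
Here $N$ consists of the $2\times2$ matrices over $k[\delta]/(\delta^4)$ whose first column is divisible by $\delta^2$, so $\dim C=13$. Step 2 adds $ac^2=0$ and $ab=0$. All five relations follow from $ab=0$ and $ba=c^2$, so $B\cong A$.

## 4. Mutation of maximal systems of orthogonal bricks

Let $\mathcal T$ be a Hom-finite triangulated $k$-category such that
$$\dim\operatorname{Hom}(X,Y)=\dim\operatorname{Hom}(Y,X[-1])\qquad\text{for all }X,Y. \tag{6}$$
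As in [D1], no natural duality is assumed. A family $S_1,\dots,S_n$ is a *maximal system of orthogonal bricks* if it satisfies the following conditions:

* (a) $\operatorname{End}(S_j)=k$ for all $j$, and $\operatorname{Hom}(S_j,S_l)=0$ for $j\ne l$;
* (b) if $\operatorname{Hom}(X,S_j)=0$ for all $j$, then $X=0$;
* (c) $S_j[2]\not\cong S_j$ for all $j$.

By (6), condition (b) is equivalent to:

* (b′) if $\operatorname{Hom}(S_j,W)=0$ for all $j$, then $W=0$.

Fix such a system and a member $S=S_i$ with $\operatorname{Hom}(S,S[1])=0$. For objects $X$ and $W$, define $X^+$ and $W^-$ by triangles
$$X^+\to X[-1]\xrightarrow{\ u\ }S^a\to X^+[1],\qquad W\to W^-[-1]\to S^b\xrightarrow{\ v\ }W[1],$$
where the components of $u$ and $v$ are bases of $\operatorname{Hom}(X[-1],S)$ and $\operatorname{Hom}(S,W[1])$ respectively. Thus $u$ and $v$ are the minimal $\operatorname{add}(S)$-approximations.

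**Theorem B.** *The objects $S$ and $S_j^+$ $(j\ne i)$ form a maximal system of orthogonal bricks.*

**Lemma.** *Suppose $\operatorname{Hom}(X,S)=0$ and $\operatorname{Hom}(S,W)=0$. Then*

* (i) $\operatorname{Hom}(X^+,S)=0=\operatorname{Hom}(X^+,S[-1])$;
* (ii) $\operatorname{Hom}(S,W^-)=0=\operatorname{Hom}(S,W^-[-1])$;
* (iii) $\operatorname{Hom}(X^+,W)\cong\operatorname{Hom}(X,W^-)$.

*Part (i) uses only the hypothesis on $X$, and part (ii) only the hypothesis on $W$.*

*Proof.* Abbreviate $\operatorname{Hom}(-,-)$ to $(-,-)$. In the exact sequence
$$(X,S)\to(X^+[1],S)\to(S^a,S)\xrightarrow{\ u^*\ }(X[-1],S)\to(X^+,S)\to(S^a[-1],S),$$
the end terms vanish and $u^*$ is bijective. This proves (i), and (ii) is dual. By (i) and (ii), the end terms vanish in both of the exact sequences
$$(X^+,S^b[-1])\to(X^+,W)\to(X^+,W^-[-1])\to(X^+,S^b),$$
$$(S^a,W^-[-1])\to(X[-1],W^-[-1])\to(X^+,W^-[-1])\to(S^a[-1],W^-[-1]).$$
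So both sides of (iii) are isomorphic to $(X^+,W^-[-1])$. $\qquad\blacksquare$

Formula (iii) is a one-sided version of the fact that left and right mutation are inverse on the two-sided perpendicular category [D2, CP]. It is analogous to the adjunction between Bondal's mutation functors [Bo]. See [Ii] for a general framework.

*Proof of Theorem B.* Let $j,l\ne i$. We have $\operatorname{Hom}(S,S_j)=0$, and $\operatorname{Hom}(S,S_j[-1])=0$ by (6). So the triangle $S_j^+\to S_j[-1]\to S^{a_j}\to S_j^+[1]$ induces a bijection $\operatorname{Hom}(S,S^{a_j})\to\operatorname{Hom}(S,S_j^+[1])$. It is therefore also the triangle defining $(S_j^+)^-$, and
$$(S_j^+)^-\cong S_j,\qquad a_j=\dim\operatorname{Hom}(S,S_j^+[1]). \tag{7}$$

(a) By (i) and (6), $\operatorname{Hom}(S_j^+,S)=0=\operatorname{Hom}(S,S_j^+)$. Then (iii) and (7) give
$$\operatorname{Hom}(S_j^+,S_l^+)\cong\operatorname{Hom}(S_j,S_l).$$

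(b′) Suppose $\operatorname{Hom}(S,W)=0$ and $\operatorname{Hom}(S_j^+,W)=0$ for all $j\ne i$. By (ii) and (iii), no member of the original system has a nonzero map to $W^-$. So $W^-=0$ and $W\cong S^b[-1]$. By (6), $b=\dim\operatorname{Hom}(S,W)=0$. Hence $W=0$.

(c) For $S$ this is given. If $S_j^+[2]\cong S_j^+$, then (7), (6) and (i) give
$$a_j=\dim\operatorname{Hom}(S,S_j^+[-1])=\dim\operatorname{Hom}(S_j^+,S)=0.$$
Thus $S_j^+\cong S_j[-1]$, which contradicts (c) for $S_j$. $\qquad\blacksquare$
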